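\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{de-pr}[theo]{Definition-Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{{\cal A}_T}
\def\B{B_{\infty}}
\def\HH{{\cal H}}
\def\TT{{\mathfrak T}}

\begin{document}

\title{A short proof that the Burau representation extends to the mapping class group $\A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
A theorem of Kapoudjian and Sergiescu extends the Burau representation of the
infinite braid group $\B$ to the group $\A$, an extension of Thompson's group
$T$ by $\B$, and maps this extension to the reduced Pressley-Segal extension.
We derive the theorem from a single formula. The arcs dual to the edges of the
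underlying tree generate a free groupoid, and each element of $\A$ sends all
but finitely many of them to arcs of the same kind. Fox calculus in these arcs,
corrected by the slopes of the elements of $T$, gives matrices which are
weighted permutation matrices outside finitely many columns. The argument also
repairs the original proof, whose operators are unbounded for the norm chosen
there.

\section{Introduction}

This note gives a short construction of a representation which links the braid
groups, Thompson's group $T$ and the Fredholm determinant.

The group $T$ consists of the dyadic piecewise affine homeomorphisms of the
circle. Greenberg and Sergiescu \cite{gr-se} constructed an extension $\A$ of
$T$ by the infinite braid group $\B$. Abelianising the kernel gives a central
extension of $T$ by $\Z$, whose class is half the discrete Godbillon-Vey class
of \cite{gh-se}. For the diffeomorphism group of the circle, the corresponding
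class is detected by the determinant of operators \cite{pr-se}. Kapoudjian and
Sergiescu \cite{ka-se} described $\A$ as a mapping class group and stated the
following analogue for $T$. Here $\TT$ is the group of invertible operators
which differ from the identity by a trace-class operator, and $\TT_1$ is the
kernel of $\det:\TT\to\C^*$.

\medskip
{\it Main Theorem -- For every $t\in\C^*$, the Burau representation of $\B$
with parameter $t$ extends to a representation of $\A$ by bounded operators on
a Hilbert completion $\HH$ of the Burau module. It gives a morphism of
extensions
$$\begin{CD}
1 @>>> \B @>>> \A @>>> T @>>> 1\\
@. @VVV @VVV @VVV @.\\
1 @>>> \TT @>>> GL(\HH) @>>> GL(\HH)/\TT @>>> 1
\end{CD}$$
and a morphism of central extensions
$$\begin{CD}
1 @>>> H_1(\B) @>>> \A/[\B,\B] @>>> T @>>> 1\\
@. @VVV @VVV @VVV @.\\
1 @>>> \C^* @>>> GL(\HH)/\TT_1 @>>> GL(\HH)/\TT @>>> 1.
\end{CD}$$
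The vertical arrows of the latter are injective if $t$ is not a root of unity.}
\medskip

The only earlier proof known to us is that of \cite[\S4.2.3]{ka-se}, which is
summarised in \cite[\S2.5]{fks}. It fixes a base point and a loop around each
puncture, studies the action of $\A$ on these loops in three lemmas, and then
examines the block form of the Magnus matrices. Based loops cause two
difficulties. The group $\A$ does not fix the base point. Moreover, a single
half-twist can change infinitely many of the loops, and for this reason the
operators of \cite{ka-se} are unbounded when $t\neq1$ (Remark \ref{compare}).

We use instead the short arcs which cross the edges of the tree of the surface.
They need no base point, and a compact set meets only finitely many of them.
The representation is
$$\rho(a)[\gamma]=t^{\,\log_2 g'(y)}\,[a\gamma],$$
where $g\in T$ is the image of $a$, the path $\gamma$ starts at $y$, and
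$[\gamma]$ is its Fox gradient with respect to the arcs. One identity (Lemma
\ref{weight}) shows that this formula is consistent. Boundedness, the
determinant and injectivity can then be read directly from it.

The tools are classical. Fox calculus \cite{fox} is applied to the Burau
representation in \cite[Chapter 3]{bi}; along a ray of the tree, our arcs
correspond to the generators used there for the reduced Burau matrices. Dual
arcs define the rigid structures of \cite{fu-ka,glu}, and a planar model of
$\A$ is used in \cite[\S4.3]{fu-se}. The closest method is that of Andersen,
Bene and Penner \cite{abp}, who compute Magnus matrices from the arcs dual to
a finite fatgraph, with one base point. The cocycle $\log_2g'$ comes from
\cite{gh-se}. What we add is the use of all the dual arcs as an orthonormal
basis, together with Lemma \ref{weight}.

Section 2 recalls the group $\A$ and introduces the groupoid of arcs. Section 3
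proves the Main Theorem (Theorem \ref{main}). From \cite{ka-se} we take only
the objects which occur in its statement.

\section{The mapping class group $\A$ and the groupoid of arcs}

Throughout, ``almost all'' means ``all but finitely many'', and paths are
composed from left to right.

\medskip
\noindent{\bf 2.1. Thompson's group $T$.} Its elements are the
orientation-preserving piecewise affine homeomorphisms of $\R/\Z$ which
preserve the set of dyadic points, have dyadic break points, and have powers of
$2$ as slopes. To each dyadic point $v$ attach two symbols $v^-$ and $v^+$. For
$g\in T$ put $g(v^{\pm})=g(v)^{\pm}$, and let $\ell_g(v^-)$ and $\ell_g(v^+)$
be the base $2$ logarithms of the left and right slopes of $g$ at $v$. The
function $\ell_g$ takes finitely many values, all integers, and the chain rule
reads
\begin{equation}\label{chain}
\ell_{gh}(y)=\ell_g(h(y))+\ell_h(y).
\end{equation}
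As in \cite{ka-se}, we write $g''(v)=\ell_g(v^+)-\ell_g(v^-)$.

\medskip
\noindent{\bf 2.2. The tree, the surface and the arcs.} Draw a planar tree
growing downwards, with an edge $e_I$ for each {\it standard interval}
$I=[k2^{-n},(k+1)2^{-n}]\subset[0,1]$, $n\geq0$. The lower end of $e_I$ is
labelled by the midpoint of $I$, and the edges of the left and right halves of
$I$ descend from it. The upper end of $e_{[0,1]}$ is labelled $0$. At each of
these vertices $v$ attach a ray, the {\it fibre}, with successive edges
$e_{v,1},e_{v,2},\ldots$ The fibre goes up if $v=0$, and otherwise goes down
between the two descending edges. The result is the tree called ${\cal T}_t$ in
\cite[\S3.4.1]{ka-se}. Let $Q$ be its set of vertices, the {\it punctures}, and
$E$ its set of edges, directed away from the vertex $0$.

Thicken the tree to a planar ribbon $D$. The surface ${\cal S}$ on which $\A$
acts is the double of $D$. Its {\it visible side} is $D$, and its {\it hidden
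side} is the other copy, which carries no punctures. The boundary of $D$
consists of two lines for each dyadic $v$. One follows the fibre at $v$ and the
edges $e_{[u,v]}$; we call it $v^-$. The other follows the same fibre and the
edges $e_{[v,u]}$; we call it $v^+$.

Each edge is crossed by a dual {\it arc} joining two boundary lines. We denote
the arc and the edge by the same letter, and orient the arc counterclockwise
about the initial vertex of the edge. Thus
\begin{equation}\label{ends}
e_{v,n}:v^-\to v^+,\qquad e_{[u,v]}:u^+\to v^-.
\end{equation}

\noindent{\bf 2.3. The mapping class group $\A$} (\cite[\S\S3.4.2--3.4.4]{ka-se}).
Consider the orientation-preserving homeomorphisms $a$ of ${\cal S}$ which
preserve $D$ and $Q$ and are rigid outside a compact subsurface. Rigidity means
that the tree and the decomposition of ${\cal S}$ into pants and cylinders are
respected. The group $\A$ consists of the isotopy classes of those $a$ which
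have the germ of some $g\in T$, in the sense that
\begin{equation}\label{germ}
a(e_I)=e_{g(I)},\qquad a(e_{v,n})=e_{g(v),\,n+g''(v)}
\qquad\mbox{for almost all edges.}
\end{equation}
Up to homotopy, an arc joining boundary lines and crossing the tree once is
determined by the edge it crosses. So (\ref{germ}) also holds for the oriented
arcs, and (\ref{ends}) gives $a(v^{\pm})=g(v^{\pm})$.

The map $a\mapsto g$ is the projection in the extension
$1\to\B\to\A\to T\to1$. Its kernel $\B$ is the group of compactly supported
braids of $(D,Q)$. This is an increasing union of Artin braid groups, so all
counterclockwise half-twists are conjugate in $\B$ and their common class
generates $H_1(\B)\cong\Z$.

\medskip
\noindent{\bf 2.4. The groupoid of arcs.}

\begin{de-pr}
Let $\Pi$ be the groupoid whose objects are the boundary lines of $D$ and whose
arrows are the homotopy classes of paths in $D\setminus Q$, with endpoints free
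to slide on these lines. Then $\Pi$ is freely generated by the arcs $e\in E$,
and $\A$ acts on $\Pi$.
\end{de-pr}

\begin{proof}
The arcs cut $D$ into once-punctured disks. Hence $D\setminus Q$ deformation
retracts onto the union of $\partial D$ and the arcs. Collapsing each boundary
line identifies $\Pi$ with the path groupoid of the graph (\ref{ends}).

The homeomorphisms of \S2.3 act on $\Pi$. Suppose that one of them, $a$, is
isotopic to the identity in ${\cal S}\setminus Q$. Then $g=1$, so $a$ fixes all
objects and almost all arcs. The hidden side is contractible and invariant;
taking it as base point, $\pi_1({\cal S}\setminus Q)$ is the free group on $E$.
On this group $a$ induces an inner automorphism fixing almost all generators,
hence the identity. So $a$ fixes every arc.
\end{proof}

Define the {\it weight} $w:\Pi\to\Z$ to be the morphism with
$$w(e_{v,n})=n,\qquad w(e_I)=0.$$
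A counterclockwise loop about a puncture crosses the outgoing edges positively
and the incoming edge, if any, negatively. Its weight is therefore $1$ at a
dyadic vertex, and $(n+1)-n=1$ at any other vertex. Consequently, {\it the
weight of a loop is its total winding number about the punctures.}

\section{A Pressley-Segal type representation of $\A$}

\subsection{The reduced Pressley-Segal extension}

Let $\HH$ be a separable Hilbert space. The Fredholm determinant
$\det(1+K)=\sum_{i\geq0}Tr(\wedge^iK)$ is a morphism $\TT\to\C^*$, invariant
under conjugation by $GL(\HH)$ (see \cite{si}). This gives the lower rows of
the two diagrams of the Main Theorem.

In \cite[\S4.1.4]{ka-se} the group $GL(\HH)/\TT$ is written
$({\cal L}(\HH)/{\cal L}_1(\HH))^*_0$, the group of Fredholm operators of index
zero modulo trace-class operators. The two agree, because a Fredholm operator
of index zero is the sum of an invertible operator and one of finite rank.

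\subsection{Derivations and the Burau representation}

Fix $t\in\C^*$. A {\it derivation} is a map $d$ from $\Pi$, or from one of its
groups of loops, to a complex vector space, such that
$$d(\gamma\delta)=d(\gamma)+t^{w(\gamma)}d(\delta).$$
This says that the affine maps $m\mapsto t^{w(\gamma)}m+d(\gamma)$ compose as
the paths do. Hence {\it a derivation is determined by its values on a free
basis, and these values may be chosen arbitrarily.}

Let $F_{\infty}$ be the group of loops of $\Pi$ at $0^+$. It has a free basis
$(\gamma_q)_{q\in Q}$, where $\gamma_q$ winds once counterclockwise about $q$.
We may take the loops of \cite[\S4.2.2]{ka-se}, after sliding their base point
from the middle of $e_{[0,1]}$ to the boundary, where all braids fix it. The
{\it Burau module} is $V=\bigoplus_{q\in Q}\C{\bf x}_q$. Let
$d:F_{\infty}\to V$ be the derivation with $d(\gamma_q)={\bf x}_q$. The {\it
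Burau representation} is given by the Magnus matrices (cf. \cite{bi}):
$$\beta(b)\,{\bf x}_q=d(b\gamma_q),\qquad b\in\B.$$

\subsection{Extension of the Burau representation to $\A$}

\begin{theo}\label{main}
Let $t\in\C^*$ and $\HH=\ell^2(Q)$. There are a representation
$\rho:\A\to GL(\HH)$ and a linear injection $\iota:V\to\HH$ with dense image
such that:
\begin{enumerate}
\item $\rho(b)\circ\iota=\iota\circ\beta(b)$ for all $b\in\B$;
\item $\rho(a)\in\TT$ if and only if $a\in\B$;
\item $\det\rho(\sigma)=-t$ for a counterclockwise half-twist $\sigma$.
\end{enumerate}
The representation $\rho$ induces the two morphisms of extensions of the Main
Theorem. The vertical arrows of the second are injective if $t$ is not a root
of unity.
\end{theo}

\begin{proof}
If $t=1$, then $\beta(b){\bf x}_q={\bf x}_{b(q)}$, and the permutation
representation of $\A$ on $\ell^2(Q)$ satisfies 1--3. So assume $t\neq1$ in
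proving these three properties.

Match each puncture with the first edge on its way to the end of the fibre at
$0$. This bijection identifies $\HH$ with $\ell^2(E)$. Let
$\gamma\mapsto[\gamma]$ be the derivation $\Pi\to\HH$ which sends each arc $e$
to the corresponding unit vector $[e]$. In the three lemmas below, $g\in T$
denotes the image of $a\in\A$.

\begin{lem}\label{weight}
For every arrow $\gamma:y\to z$ of $\Pi$,
$$\ell_g(y)+w(a\gamma)=w(\gamma)+\ell_g(z).$$
\end{lem}

\begin{proof}
The difference $c(\gamma)$ of the two sides is additive in $\gamma$. It
vanishes on loops, since $a$ preserves the total winding number. So $c(\gamma)$
depends only on $y$ and $z$.

By (\ref{ends}) and (\ref{germ}), $c$ vanishes on almost all arcs: for
$e_{v,n}$ this is the definition of $g''(v)$, and for $e_I$ it holds because
$g$ is affine on almost all $I$. But any two objects can be joined while
avoiding a given finite set of arcs. Indeed, one can go round the circle by a
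fine dyadic subdivision, passing from $v^-$ to $v^+$ by $e_{v,n}$ with $n$
large at each subdivision point. Hence $c=0$.
\end{proof}

\begin{lem}
There is a representation $\rho:\A\to GL(\HH)$ such that
\begin{equation}\label{rho}
\rho(a)[\gamma]=t^{\ell_g(y)}[a\gamma]\qquad\mbox{for every arrow }\gamma:y\to z.
\end{equation}
\end{lem}

\begin{proof}
Define $\rho(a)$ on the vectors $[e]$ by (\ref{rho}). By (\ref{germ}), once
finitely many of these vectors are set aside, $\rho(a)$ sends the others to
distinct basis vectors, multiplied by scalars from a finite set. So $\rho(a)$
extends to a bounded operator.

For $\gamma:y\to z$ and $\delta$ starting at $z$, Lemma \ref{weight} gives
$$t^{\ell_g(y)}[a(\gamma\delta)]
=t^{\ell_g(y)}[a\gamma]+t^{w(\gamma)}\,t^{\ell_g(z)}[a\delta].$$
Thus both sides of (\ref{rho}) are derivations in $\gamma$. They agree on the
arcs, hence everywhere. Now (\ref{rho}) and (\ref{chain}) give
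$\rho(a)\rho(a')=\rho(aa')$. Since $\rho(1)=1$, each $\rho(a)$ is invertible.
\end{proof}

\begin{lem}
The linear map $\iota:V\to\HH$, ${\bf x}_q\mapsto[\gamma_q]$, satisfies
property 1, is injective, and has dense image.
\end{lem}

\begin{proof}
The derivations $\iota\circ d$ and $[\,\cdot\,]$ agree on the $\gamma_q$, hence
on $F_{\infty}$. For $b\in\B$ this gives
$\iota(\beta(b){\bf x}_q)=[b\gamma_q]=\rho(b)\iota({\bf x}_q)$.

The $\gamma_q$, together with one arrow from $0^+$ to each other object, form a
free basis of $\Pi$. So $d$ extends to a derivation on $\Pi$. The linear map
$[e]\mapsto d(e)$, defined on finitely supported vectors, then sends every
$[\gamma]$ to $d(\gamma)$. It is a left inverse of $\iota$.

Let $\phi$ be a continuous linear form which vanishes on $\iota(V)$, and hence
on $[\lambda]$ for all $\lambda\in F_{\infty}$. For $\gamma:0^+\to y$, the
number $f(y)=t^{-w(\gamma)}\phi[\gamma]$ then depends only on $y$, and
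$$\phi[e]=t^{w(e)}f(z)-f(y)\qquad\mbox{for each arc }e:y\to z.$$
By continuity, $\phi[e]\to0$ as $e$ leaves every finite set. Since
$\phi[e_{v,n+1}]-t\,\phi[e_{v,n}]=(t-1)f(v^-)$ for all $n$, we get $f(v^-)=0$
for every $v$. Then $\phi[e_{[v,v+2^{-n}]}]=-f(v^+)$ for all large $n$, so
$f(v^+)=0$ as well. Hence $\phi=0$, and $\iota(V)$ is dense.
\end{proof}

\noindent{\it Property 2.} If $g=1$, then $\rho(a)$ fixes almost all $[e]$, so
$\rho(a)-1$ has finite rank. If $g\neq1$, choose a dyadic $v$ with
$g(v)\neq v$. For large $n$, the vector $\rho(a)[e_{v,n}]$ is orthogonal to
$[e_{v,n}]$, so $\|(\rho(a)-1)[e_{v,n}]\|\geq1$. Thus $\rho(a)-1$ is not even
compact.

\medskip
\noindent{\it Property 3.} It suffices to treat one half-twist. Write
$e_n=e_{v,n}$ for some $v$, and let $\sigma$ be the counterclockwise half-twist
along the edge $e_2$. It fixes every arc other than $e_2$. It carries the loop
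$e_2e_1^{-1}$ about one end of this edge to the loop $e_3e_2^{-1}$ about the
other. Hence $\sigma e_2=e_3e_2^{-1}e_1$, and
$$\rho(\sigma)[e_2]=[e_3]-t\,[e_2]+t\,[e_1].$$
So the matrix of $\rho(\sigma)$ differs from the identity in a single column,
whose diagonal entry is $-t$. Its determinant is $-t$.

\medskip
\noindent{\it The diagrams.} Let $t\in\C^*$ again be arbitrary. Property 2
gives the first diagram and shows that $T\to GL(\HH)/\TT$ is injective. The
determinant is trivial on commutators, so $\rho([\B,\B])\subset\TT_1$, which
gives the second diagram. By property 3, its left arrow is $n\mapsto(-t)^n$. If
$t$ is not a root of unity, both outer arrows are injective, and therefore so
is the middle one.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}\label{compare}
The Main Theorem in the introduction of \cite{ka-se} asserts the existence of a
suitable Hilbert space. The proof given there takes $\ell^2(Q)$ with the
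${\bf x}_q$ as orthonormal basis, whereas our $\iota({\bf x}_q)$ are not
orthonormal. For $t\neq1$ a change of norm is unavoidable. By the formulas of
\cite[\S4.2.2]{ka-se}, there are edges $qq'$ whose half-twist satisfies
$$\beta(\sigma){\bf x}_p={\bf x}_p+(1-t)({\bf x}_{q'}-{\bf x}_q)$$
for infinitely many $p$. If the ${\bf x}_p$ were orthonormal, the mean of $N$
such vectors would tend to $0$, while its image would tend to
$(1-t)({\bf x}_{q'}-{\bf x}_q)\neq0$. So $\beta(\sigma)$ would be unbounded,
although $\beta(\sigma)-1$ has rank one.

We have also avoided the action of $\A$ on $F_{\infty}$. Its construction in
\cite[\S4.2.3]{ka-se} assumes that pushing the base point around a puncture
acts trivially, whereas this acts by a non-trivial inner automorphism.
\end{remark}

\begin{remark}
The injectivity statement can only concern the second diagram, since the Burau
representation of $B_n$ is unfaithful for large $n$ \cite{mo}. That diagram
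shows that the reduced Pressley-Segal class pulls back to the image of the
class of $\A/[\B,\B]$ under the coefficient map $n\mapsto(-t)^n$.
\end{remark}

\begin{remark}
If $t=2^s$, the scalar in (\ref{rho}) is $(g')^s$. Modulo operators of finite
rank, $T$ therefore acts by moving the arcs and multiplying by a power of the
derivative. This is a discrete form of the action of the diffeomorphism group
of the circle on $s$-densities, the example which motivated \cite{ka-se}.
\end{remark}

\end{document}
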